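\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\ddR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem*{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title{Universal norms and Tate's normalized traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

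\begin{document}

\begin{abstract}
We give a new proof of Berger's theorem on the universal norms of a de Rham
representation in the cyclotomic tower. It needs no
$(\varphi,\Gamma)$-modules, no reciprocity law and no differential equation.
It rests on Tate's 1967 estimates for traces and on the formula
$[\eps^{1/p^j}]=\eps^{(j)}\exp(t/p^j)$ in $\bdR^+$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $K$ of $W(k)[1/p]$, where $k$ is any
perfect field of characteristic $p$. Let $G=\Gal(\overline K/K)$, let $\chi$
be the cyclotomic character, and let $K_\infty$ be the union of the fields
$K_n=K(\mu_{p^n})$. The subgroups of $G$ fixing $K_n$ and $K_\infty$ are
denoted by $G_n$ and $H$, and we put $\Gamma=G/H$, $\Gamma_n=G_n/H$ and
$\Lambda=\Zp[[\Gamma]]$.

For a $p$-adic representation $V$ of $G$ with a stable lattice $T$, let
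$H^1_{\Iw}(K,T)$ be the $\Lambda$-module of sequences $y=(y_n)_{n\geq0}$, with
$y_n\in H^1(K_n,T)$, that are compatible under corestriction, and let
$H^1_{\Iw}(K,V)=H^1_{\Iw}(K,T)[1/p]$. Suppose that $V$ is de Rham. The de Rham
extensions of $\Qp$ by $V$ over $K_n$ form a subspace $H^1_g(K_n,V)$ of
$H^1(K_n,V)$, and $y\in H^1_{\Iw}(K,V)$ is a \emph{universal norm} if
$y_n\in H^1_g(K_n,V)$ for every $n$. We write $H^1_{\Iw}(K,V)_g$ for the module
of universal norms, and $\Fil^1V$ for the largest subrepresentation of $V$ with
Hodge--Tate weights $\geq1$, the weight of $\Qp(1)$ being $1$. Our aim is a
short proof of the main theorem of \cite{Be05}.

\begin{theo}[Berger]
Let $V$ be a de Rham representation of $G$.
\begin{enumerate}
\item If $H$ acts trivially on no nonzero subquotient of $V$, or more generally
if $(V/\Fil^1V)^H=0$, then $H^1_{\Iw}(K,V)_g=H^1_{\Iw}(K,\Fil^1V)$.
\item In all cases $H^1_{\Iw}(K,V)_g$ contains $H^1_{\Iw}(K,\Fil^1V)$, with a
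quotient that is torsion over $\Qp\otimes_{\Zp}\Lambda$.
\end{enumerate}
\end{theo}

Berger translates the problem into the language of $(\varphi,\Gamma)$-modules.
For this he uses the overconvergence theorem \cite{CC98}, Fontaine's description
of Iwasawa cohomology and the explicit reciprocity law \cite{CC99}, and the
differential equation of a de Rham representation \cite{Be02}. He concludes by a
Wronskian argument and a d\'evissage on the weights. None of these steps occurs
below. Besides the formalism of Galois cohomology, we use only \S3 of Tate's
article \cite{Ta67} and the first properties of $\bdR$ and of de Rham
representations.

Here is the idea. Let $C$ be the completion of $\overline K$, and let $W$ be the
part of weights $\leq0$ in the Hodge--Tate decomposition of $C\otimes V$. The
projection $V\to W$ has kernel $\Fil^1V$, so $V/\Fil^1V$ is a subspace of $W$.
In section \ref{I} we show, by comparing valuations, that an Iwasawa class of
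such a subspace is $p$-adically small as soon as its image in the cohomology of
$W$ is small. In section \ref{II} we attach to a universal norm $y$, for each
summand $C(-r)$ of $W$, a continuous linear form $\ell$ on $(\bdR^+/t^{r+1})^H$
that vanishes on $K_\infty$. If $\zeta$ is a root of unity of large $p$-power
order, then $t^r\zeta$ is close to $K_\infty$, so $\ell(t^r\zeta)$ is small.
These numbers are the Fourier coefficients of the image of $y$ in the cohomology
of $C(-r)$. It follows that $(\gamma-1)y$ is small modulo $\Fil^1V$ when
$\gamma\in\Gamma$ is near $1$, and this forces $y$ to be torsion modulo
$\Fil^1V$.

The question goes back to Mazur's work on abelian varieties \cite{Ma72}. The
theorem was conjectured by Nekov\'a\v{r}, and Perrin-Riou \cite{PR00,PR01} had
obtained crystalline and semi-stable cases over an unramified base before
\cite{Be05}. According to \cite{SS26}, Berger has recently extended it to
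twisted cyclotomic towers, which we do not consider. The earlier works closest
to our method are those of Coates and Greenberg \cite{CG96}, who apply Tate's
estimates to abelian varieties, and of Ponsinet. For $K$ finite over $\Qp$,
Ponsinet uses vector bundles on the Fargues--Fontaine curve to treat weights
$\geq0$ over any perfectoid extension $L$ \cite{Po20}, and other weights when
$L$ is dense in $(\bdR^+/t^{r+1})^{G_L}$ \cite{Po24}. That density fails in the
cyclotomic case as soon as $r\geq1$ (Colmez, see
\cite[Proposition 8.2]{IZ99}); the approximation in Lemma \ref{decay} may be
seen as a substitute for it. Two of our tools are borrowed: integration against
a measure-valued cocycle comes from Colmez \cite{Co98}, and reading off the
coefficient of $\log\chi$ is Kato's description of the dual exponential
\cite{Ka93}.

\section{Traces in the cyclotomic tower}\label{I}

This section is about the field $C$ alone. We recall Tate's results, show that
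certain modules contain no trace-compatible sequence, and deduce Proposition
\ref{detect}, which will be applied to $V/\Fil^1V$ in section \ref{II}.

\subsection{Tate's estimates}\label{I1}

Let $v$ be the valuation of $C$ with $v(p)=1$. All cohomology is continuous, and
$\delta b$ denotes the coboundary $g\mapsto gb-b$. For $n\gg0$, the extension
$K_\infty/K_n$ is a totally ramified $\Zp$-extension and
$\chi(\Gamma_n)=1+p^n\Zp$; we then choose a topological generator $\gamma_n$ of
$\Gamma_n$. The normalized trace $R_n:K_\infty\to K_n$ is given on $K_m$, for
$m\geq n$, by $[K_m:K_n]^{-1}\Tr_{K_m/K_n}$. It commutes with $\Gamma$. The
following facts are proved in \cite[\S\S3.1--3.3]{Ta67}, for any perfect residue
field.

\begin{itemize}
\item[(T1)] Let $\eta>0$. If $x\in C$ and $v(gx-x)\geq s$ for all $g\in H$, then
$v(x-a)\geq s-\eta$ for some $a\in K_\infty$; in particular $C^H$ is the closure
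of $K_\infty$. Every cocycle $H\to\OO_C$ is equal to $\delta b$ for some
$b\in C$ with $v(b)\geq-\eta$.
\item[(T2)] Let $\eta>0$. For $n$ large enough, $v(R_nx)\geq v(x)-\eta$ for all
$x\in K_\infty$. Hence $R_n$ extends by continuity to $C^H$.
\item[(T3)] There is an integer $d\geq0$ such that, for all $n\gg0$, the map
$\gamma_n-1$ is bijective on $\ker(R_n)\subset C^H$, and
$v(x-R_nx)\geq v(\gamma_nx-x)-d$ for all $x\in C^H$.
\item[(T4)] For all $n\geq0$ we have $H^0(K_n,C(i))=H^1(K_n,C(i))=0$ if
$i\neq0$, and $H^1(K_n,C)$ is a line over $K_n$ with basis $\log\chi$.
\end{itemize}

We need the following consequence, which is well known (compare \cite{Ax70} and
\cite[\S4]{BSSW}).

\begin{lemm}\label{unif}
Let $e=d+2$. For all $n\gg0$:
\begin{enumerate}
\item if $c\geq0$ and $x\in\OO_C$ is fixed by $G_n$ modulo $p^{c+e}$, then
$x\in\OO_{K_n}+p^c\OO_C$;
\item every class in $p^eH^1(K_n,\OO_C)$ is represented by $z\,p^{-n}\log\chi$
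for some $z\in\OO_{K_n}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By (T1) there is $a\in K_\infty$ with $v(x-a)\geq c+e-1$. Then
$v(\gamma_na-a)\geq c+e-1$, so $v(a-R_na)\geq c$ by (T3).

(2) Let $u:G_n\to\OO_C$ be a cocycle. By (T1), $u-\delta b$ vanishes on $H$ for
some $b$ with $v(b)\geq-1$. It is then a cocycle $\Gamma_n\to C^H$, determined
by its value $w$ at $\gamma_n$, and $v(w)\geq-1$. By (T2) and (T3) we have
$w=R_nw+(\gamma_n-1)b'$ with $b'\in C^H$, $v(R_nw)\geq-2$ and $v(b')\geq-e$. So
\[ u=\delta(b+b')+R_n(w)\,\frac{\log\chi}{\log\chi(\gamma_n)}. \]
Since $v(\log\chi(\gamma_n))=n$, it remains to multiply by $p^e$.
\end{proof}

\subsection{Trace-compatible sequences}\label{I2}

For a $G$-module $M$ and $m\geq n$, let $\Tr_{m/n}:M^{G_m}\to M^{G_n}$ be the
sum over $G_n/G_m$, and let $\cN(M)=\varprojlim_nM^{G_n}$ be the limit along
these maps. The functor $\cN$ is left exact, so the modules with $\cN(M)=0$ are
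stable under submodules and extensions. Note that $\cN(M)$ depends only on the
action of $G_n$ for $n\gg0$.

\begin{lemm}\label{ideal}
If $\beta>0$ and $\mathfrak a=\{x\in C:v(x)\geq\beta\}$, then
$\cN(\OO_C/\mathfrak a)=0$.
\end{lemm}

\begin{proof}
Let $(x_m)_m$ be a sequence in $\OO_C$ lifting an element of
$\cN(\OO_C/\mathfrak a)$, and let $0<\eta<\beta$. By (T1) there are
$a_m\in\OO_{K_\infty}$ with $v(x_m-a_m)\geq\beta-\eta$. Fix $n$. If $m\geq n$
and $S$ is a set of representatives of $G_n/G_m$, then
\[ v\Bigl(a_n-\sum_{g\in S}g(a_m)\Bigr)\geq\beta-\eta. \]
Choose $j\geq n$ such that $a_n\in K_j$ and $R_j$ satisfies (T2) for $\eta$.
Applying $R_j$, we get for all $m\geq j$
\[ v\bigl(a_n-[K_m:K_j]\Tr_{K_j/K_n}(R_ja_m)\bigr)\geq\beta-2\eta. \]
The second term tends to $0$ as $m\to\infty$, because $v(R_ja_m)\geq-\eta$. So
$v(a_n)\geq\beta-2\eta$, and hence $v(x_n)\geq\beta-2\eta$. As $\eta$ is
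arbitrary, $x_n\in\mathfrak a$.
\end{proof}

Now let $W=\bigoplus_iC(h_i)$ be a finite sum of Tate twists of $C$. The
valuation of a vector is the minimum of the valuations of its coordinates. It
defines $G$-stable subgroups $W_{\geq\alpha}$ and $W_{>\alpha}$, and we put
$W^\circ=W_{\geq0}$. Since $\chi\equiv1\bmod p^n$ on $G_n$, the twists can be
ignored when $G_n$ acts on $W^\circ/p^n$. Let $U$ be the intersection of
$W^\circ$ with a finite-dimensional $G$-stable $\Qp$-subspace of $W$. It is a
lattice in that subspace, and for every integer $c\geq1$ we have an exact
sequence of discrete $G$-modules, which defines $M_c$:
\begin{equation}\label{seq}
0\longrightarrow U/p^c\longrightarrow W^\circ/p^c\longrightarrow M_c
\longrightarrow0.
\end{equation}

\begin{lemm}\label{quot}
We have $\cN(M_c)=0$.
\end{lemm}

\begin{proof}
As $U/p^c$ is finite, there are numbers $0=\alpha_0<\dots<\alpha_s=c$ such that
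no element of $U$ has valuation strictly between $\alpha_i$ and $\alpha_{i+1}$.
Filter $M_c$ by the images of
\[ W_{\geq\alpha_0}\supset W_{>\alpha_0}\supset W_{\geq\alpha_1}\supset
W_{>\alpha_1}\supset\dots\supset W_{\geq\alpha_s}. \]
It is enough to show that $\cN$ kills the graded pieces, which are of two kinds.

A piece of the first kind is a quotient of $W_{\geq\alpha_i}/W_{>\alpha_i}$. It
is killed by $p$. Wild inertia acts trivially on it, since an element $g$ of
wild inertia satisfies $\chi(g)\equiv1\bmod p$ and $v(gx-x)>v(x)$ for
$x\in C^\times$. For $n\gg0$ the cosets of $G_{n+1}$ in $G_n$ have
representatives in wild inertia, so $\Tr_{n+1/n}$ is multiplication by $p$,
which is zero.

A piece of the second kind is $W_{>\alpha_i}/W_{\geq\alpha_{i+1}}$ itself,
because $U\cap W_{>\alpha_i}\subset W_{\geq\alpha_{i+1}}$. This is a submodule
of $W^\circ/W_{\geq\alpha_{i+1}}$, and Lemma \ref{ideal} applies to each
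coordinate.
\end{proof}

\subsection{Iwasawa cohomology modulo powers of $p$}\label{I3}

We keep $W$ and $U$ as above.

\begin{prop}\label{detect}
Let $(u_n)_n\in H^1_{\Iw}(K,U)$ and $c\geq1$. If $u_n$ maps to $0$ in
$H^1(K_n,W^\circ/p^{c+e})$ for all $n\gg0$, then $u_n$ maps to $0$ in
$H^1(K_n,U/p^c)$ for all $n$.
\end{prop}

\begin{proof}
Write $\partial$ for the connecting maps of the sequences \eqref{seq}; they turn
traces into corestrictions. For $m\gg0$, choose $x_m\in M_{c+e}^{G_m}$ with
$\partial x_m=u_m\bmod p^{c+e}$, and let $\bar x_m$ be its image in $M_c$. The
element $\Tr_{m+1/m}(x_{m+1})-x_m$ is killed by $\partial$, so it comes from
$(W^\circ/p^{c+e})^{G_m}$. By Lemma \ref{unif}(1), for $m\gg0$ the element
$\Tr_{m+1/m}(\bar x_{m+1})-\bar x_m$ is therefore represented by a vector with
coordinates in $\OO_{K_m}$.

Fix a large $n\geq c$. Modulo $p^c$, the map $\Tr_{m/n}$ acts on these
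coordinates as $[K_m:K_n]R_n$, and by (T2) it kills them if $m\gg n$. Hence
$x'_n=\Tr_{m/n}(\bar x_m)$ does not depend on $m\gg n$. The $x'_n$ define an
element of $\cN(M_c)$, so they vanish by Lemma \ref{quot}. Since
$\partial x'_n=u_n\bmod p^c$, the result follows for large $n$, and then for all
$n$ by corestriction.
\end{proof}

\section{De Rham representations and universal norms}\label{II}

After some reminders, we show that the Hodge--Tate components of weight $\leq0$
of a universal norm are almost fixed by $\Gamma$ (Proposition \ref{fixed}).
Together with Proposition \ref{detect}, this gives the theorem.

\subsection{Measures and periods}\label{II1}

Let $G$ act on $\Lambda\otimes_{\Zp}T$, the module of $T$-valued measures on
$\Gamma$, by $g([\gamma]\otimes x)=[g\gamma]\otimes gx$. Shapiro's lemma and
passage to the limit over finite quotients \cite[Corollary 2.7.6]{NSW} give
\[ H^1_{\Iw}(K,T)=H^1(K,\Lambda\otimes_{\Zp}T). \]
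Here $y_n$ is the image of $y$ under the $G_n$-equivariant map
$[\gamma]\otimes x\mapsto\mathbf 1_{\Gamma_n}(\gamma)\,x$. For every lattice $T$
we have $H^0(K,\Lambda\otimes T)=\cN(T)=0$, because the $T^{G_n}$ stabilize and
the traces then become multiplication by $p$. So a subrepresentation
$V'\subset V$ gives an exact sequence
\begin{equation}\label{left}
0\longrightarrow H^1_{\Iw}(K,V')\longrightarrow H^1_{\Iw}(K,V)\longrightarrow
H^1_{\Iw}(K,V/V').
\end{equation}

We use the following standard facts from \cite{Fo94}. Let
$\eps=(\eps^{(j)})_{j\geq0}$ be a compatible system of primitive $p^j$-th roots
of unity. The ring $\bdR^+$ is a complete discrete valuation ring containing
$\overline K$, with residue field $C$ and uniformizer $t=\log[\eps]$, and
$g(t)=\chi(g)t$. In it we have
\begin{equation}\label{teich}
[\eps^{1/p^j}]=\eps^{(j)}\exp(t/p^j).
\end{equation}
Each $\bdR^+/t^{r+1}$ is a Banach algebra on which $G$ acts continuously by
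isometries, and whose unit ball contains the elements $[\eps^{1/p^j}]$. It
induces the usual topology on $K$ and on its graded pieces $C(i)$.

Let $V$ be de Rham; its subrepresentations are then de Rham too. A class in
$H^1(K_n,V)$ lies in $H^1_g(K_n,V)$ if and only if it becomes a coboundary in
$\bdR\otimes V$. If the $h_i$ are the Hodge--Tate weights of $V$, a basis of
$\ddR(V)$ adapted to the filtration gives a $G$-equivariant isomorphism
\begin{equation}\label{dec}
\bdR^+\otimes_{\Qp}V\simeq\bigoplus_it^{h_i}\bdR^+.
\end{equation}
Let $\lambda_i:V\to t^{h_i}\bdR^+$ be its components and
$\bar\lambda_i:V\to C(h_i)$ their reductions modulo $t$. From now on we take
\[ W=\bigoplus_{h_i\leq0}C(h_i),\qquad
\pi=(\bar\lambda_i)_{h_i\leq0}:V\to W,\qquad U=\pi(V)\cap W^\circ. \]

\begin{lemm}\label{easy}
We have $\ker(\pi)=\Fil^1V$ and $H^1_{\Iw}(K,\Fil^1V)\subset H^1_{\Iw}(K,V)_g$.
\end{lemm}

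\begin{proof}
A subrepresentation $V'$ is killed by $\pi$ if and only if $C\otimes V'$ lies in
$\bigoplus_{h_i\geq1}C(h_i)$. By (T4) there is no nonzero equivariant $C$-linear
map between distinct twists of $C$, so this means that the weights of $V'$ are
$\geq1$. Next, by (T4) and $t$-adic successive approximation, every cocycle
$G_n\to t^h\bdR^+$ with $h\geq1$ is a coboundary. The inclusion thus follows
from \eqref{dec} applied to $\Fil^1V$.
\end{proof}

\subsection{The linear form attached to a universal norm}\label{II2}

Let $T$ be a stable lattice of $V$ with $\pi(T)\subset U$, and let
$y\in H^1_{\Iw}(K,T)$ be a class whose image in $H^1_{\Iw}(K,V)$ is a universal
norm. Fix an index $i$ with $h_i\leq0$, and put $r=-h_i$, $\lambda=\lambda_i$
and
\[ B=\bdR^+/t^{r+1}\bdR^+,\qquad X=t^{-r}\bdR^+/t\,\bdR^+. \]
The Banach space $X$ is free of rank one over $B$. It contains $C=\bdR^+/t$, and
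$X/C$ is a successive extension of $C(-1),\dots,C(-r)$. By (T4), $H^1(K,X)$ is
therefore a line over $K$ with basis $\log\chi$.

For $z\in B^H$ and $n\geq0$, integration of the continuous function
$\gamma\mapsto\gamma(z)$ over $\Gamma_n$ defines a continuous $G_n$-equivariant
map
\[ f_{n,z}:\Lambda\otimes T\to X,\qquad
[\gamma]\otimes x\mapsto\mathbf 1_{\Gamma_n}(\gamma)\,\gamma(z)\,\lambda(x). \]
Let $I_n(z)\in H^1(K_n,X)$ be the image of $y$ under $f_{n,z}$. The map $I_n$ is
$K_n$-linear, and $I_n(1)=\lambda(y_n)$. We define a $K$-linear form
$\ell:B^H\to K$ by $I_0(z)=\ell(z)\log\chi$. Since
$f_{0,z}=\sum_{g\in G/G_n}g\circ f_{n,z}\circ g^{-1}$, the projection formula
gives $I_0=\cor_{K_n/K}\circ I_n$. Hence
\begin{equation}\label{cores}
\ell(az)\log\chi=\cor_{K_n/K}\bigl(a\,I_n(z)\bigr)
\qquad\text{for $a\in K_n$ and $z\in B^H$.}
\end{equation}

\begin{lemm}\label{form}
The form $\ell$ is continuous and vanishes on $K_\infty$.
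\end{lemm}

\begin{proof}
Let $Z$ be the Banach space of cocycles $G\to X$, with the supremum norm, and
let $\mu:G\to\Lambda\otimes T$ be a cocycle representing $y$. The map
$z\mapsto f_{0,z}\circ\mu$ from $B^H$ to $Z$ is bounded, since $\lambda(T)$ is
bounded and $\Gamma$ acts by isometries. The map $X\oplus K\to Z$ given by
$(b,a)\mapsto\delta b+a\log\chi$ is continuous and surjective, hence open. So
the coefficient of $\log\chi$ is a continuous function on $Z$, and $\ell$ is
continuous.

As $y_n\in H^1_g(K_n,V)$, the image under $\lambda$ of a cocycle representing
$y_n$ is $\delta b$ for some $b\in\bdR$. The class of $b$ in
$\bdR/t^{-r}\bdR^+$ is fixed by $G_n$. It is zero by (T4), because the graded
pieces of this quotient are the $C(-h)$ with $h>r\geq0$. Thus $I_n(1)=0$, and
\eqref{cores} with $z=1$ shows that $\ell$ vanishes on $K_n$.
\end{proof}

\begin{lemm}\label{decay}
For $\zeta\in\mu_{p^\infty}$, we have $\ell(t^r\zeta)\to0$ as the order of
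$\zeta$ tends to infinity.
\end{lemm}

\begin{proof}
Write $\zeta=(\eps^{(j)})^a$ with $a$ a positive integer prime to $p$. Put
$\tilde\zeta=[\eps^{1/p^j}]^a$, which lies in the unit ball of $B^H$, and
$q=-p^j/a$. By \eqref{teich} we have $\zeta=\tilde\zeta\exp(t/q)$, and in
particular $t^r\tilde\zeta=t^r\zeta$ in $B$. Expanding the exponential gives
\[ r!\,q^r\zeta=t^r\zeta+\sum_{s=0}^{r-1}\frac{r!}{s!}\,q^{r-s}\,t^s\tilde\zeta
\qquad\text{in $B^H$.} \]
The left side lies in $K_\infty$, and the sum tends to $0$ as $j\to\infty$,
uniformly in $a$. We conclude by Lemma \ref{form}.
\end{proof}

\begin{prop}\label{fixed}
Let $c\geq1$. If $j$ is large enough, then for all $n\geq j$ the image of
$p^ey_n$ under $\bar\lambda$ in $H^1(K_n,\OO_C(-r)/p^c)$ is fixed by $\Gamma_j$.
\end{prop}

\begin{proof}
The map $f_{n,t^r}$ sends $[\gamma]\otimes x$ to
$\mathbf 1_{\Gamma_n}(\gamma)\,\chi(\gamma)^r\,t^r\lambda(x)$, which lies in
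$\OO_C\subset X$. So it sends $y$ to a class $w_n\in H^1(K_n,\OO_C)$ that lifts
$I_n(t^r)$. Let $n\geq j\geq c$. As $\chi\equiv1\bmod p^c$ on $G_j$,
multiplication by $t^r$ is an isomorphism of $G_j$-modules
$\OO_C(-r)/p^c\to\OO_C/p^c$, and it carries $\bar\lambda(y_n)$ to
$w_n\bmod p^c$. We must therefore show that $\Gamma_j$ fixes $p^ew_n\bmod p^c$.

If $j$ is large, Lemma \ref{unif}(2) gives $p^ew_n=z_n\,p^{-n}\log\chi$ with
$z_n\in\OO_{K_n}$. For $\zeta\in\mu_{p^n}$, formula \eqref{cores} then reads
$p^e\ell(t^r\zeta)=p^{-n}\Tr_{K_n/K}(\zeta z_n)$. For $g\in\Gal(K_n/K)$, the sum
of $g(\zeta)/\zeta$ over $\zeta\in\mu_{p^n}$ is $p^n$ if $g=1$ and $0$
otherwise. Hence
\[ z_n=\sum_{\zeta\in\mu_{p^n}}p^{-n}\Tr_{K_n/K}(\zeta z_n)\,\zeta^{-1}
=p^e\sum_{\zeta\in\mu_{p^n}}\ell(t^r\zeta)\,\zeta^{-1}. \]
The terms with $\zeta\in\mu_{p^j}$ are fixed by $\Gamma_j$. By Lemma
\ref{decay}, all the others have valuation $\geq c$ once $j$ is large enough,
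whatever $n$ is. So $\Gamma_j$ fixes $z_n$ modulo $p^c$.
\end{proof}

\subsection{Universal norms}\label{II3}

We now combine the two propositions.

\begin{proof}[Proof of the theorem]
The inclusion in (2) is part of Lemma \ref{easy}, which also shows that $U$ is a
lattice in $V/\Fil^1V$. Let $y$ be a universal norm. After multiplying it by a
power of $p$, we may assume that it comes from $H^1_{\Iw}(K,T)$, with $T$ as in
\S\ref{II2}. Put $u=p^e\pi(y)\in H^1_{\Iw}(K,U)$. We claim that every $u_n$
restricts to $0$ in $H^1(H,U)$.

Fix $n\geq0$ and $c\geq1$. Apply Proposition \ref{fixed}, with $c+e$ in place of
$c$, to each coordinate of $\pi$. We find $j\geq n$ such that $(\gamma-1)u_m$
maps to $0$ in $H^1(K_m,W^\circ/p^{c+e})$ for all $\gamma\in\Gamma_j$ and
$m\geq j$. By Proposition \ref{detect} applied to $(\gamma-1)u$, the image
$\bar u_m$ of $u_m$ in $H^1(K_m,U/p^c)$ is fixed by $\Gamma_j$. For $m\geq j$ we
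thus have
\[ \res_{K_m/K_n}(\bar u_n)=\sum_{\gamma\in\Gamma_n/\Gamma_m}\gamma\,\bar u_m
=[K_m:K_j]\sum_{\gamma\in\Gamma_n/\Gamma_j}\gamma\,\bar u_m, \]
and this is zero for large $m$. So $u_n$ maps to $0$ in $H^1(H,U/p^c)$ for all
$c$. The claim follows, as $H^1(H,U)=\varprojlim_cH^1(H,U/p^c)$.

By inflation and restriction, $u_n$ lies in $H^1(\Gamma_n,U^H)$, on which the
abelian group $\Gamma$ acts through its action on $U^H$. Let $\tau$ be a
topological generator of an open subgroup of $\Gamma$ isomorphic to $\Zp$, and
let $P$ be its characteristic polynomial on $U^H$. Then $P(\tau)u=0$, and
\eqref{left} gives
\[ P(\tau)\,y\in H^1_{\Iw}(K,\Fil^1V). \]
If $(V/\Fil^1V)^H=0$, then $P=1$, which proves (1). In general $P(\tau)$ is a
nonzero element of the domain $\Zp[[\tau-1]]$, over which $\Lambda$ is free. It
is therefore not a zero divisor in $\Qp\otimes_{\Zp}\Lambda$, which proves (2).
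\end{proof}

\begin{rema}
If all the weights of $V$ are $\geq0$, only $r=0$ occurs. Then $z_n=0$ in the
proof of Proposition \ref{fixed}, by Lemma \ref{form}, and Proposition
\ref{detect} gives $u=0$ directly. In this case the equality in (1) holds with
no hypothesis on $H$, as it does in \cite{Be05} and \cite{Po20}.
\end{rema}

\appendix

\section{List of notation}

\noindent
Introduction: $K$, $G$, $\chi$, $K_n$, $K_\infty$, $G_n$, $H$, $\Gamma$,
$\Gamma_n$, $\Lambda$, $H^1_{\Iw}$, $H^1_g$, $\Fil^1V$, $C$.

\noindent
\ref{I1}: $v$, $\delta$, $\gamma_n$, $R_n$, $d$, $e$.

\noindent
\ref{I2}: $\Tr_{m/n}$, $\cN$, $W$, $W_{\geq\alpha}$, $W_{>\alpha}$, $W^\circ$,
$U$, $M_c$.

\noindent
\ref{II1}: $\eps$, $t$, $h_i$, $\lambda_i$, $\bar\lambda_i$, $\pi$.

\noindent
\ref{II2}: $r$, $B$, $X$, $f_{n,z}$, $I_n$, $\ell$.

\end{document}
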